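\documentclass[leqno,11pt]{amsart}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\let\pa=\partial
\let\na=\nabla
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\bfR}{\mathbf{R}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title[A Short Construction of V-States with Corners]{A Short Construction of Rotating Vortex Patches with 90-Degree Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tong and Zheng recently showed that the 2-D Euler equation has an $m$-fold symmetric uniformly rotating vortex patch with 90-degree corners for every $m\geq 12$. We give a short proof of their theorem, including all its quantitative assertions. A single inequality for the first Fourier coefficient of the boundary replaces their barrier functions and lets Schauder's theorem apply directly.
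\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem formulation and main result}
We identify $\BR^2$ with $\mathbb C$ and write the incompressible Euler equation for the vorticity as
\[
\pa_t\omega+u\cdot\na\omega=0,\qquad u=-\na^\perp(-\Delta)^{-1}\omega .
\]
A bounded simply connected domain $D_0$ is a \emph{V-state}, or \emph{uniformly rotating vortex patch}, with angular velocity $a$ if the indicator function of $e^{iat}D_0$ is a weak solution. With $\BT:=\BR/2\pi\mathbb Z$, we consider domains and stream functions of the form
\begin{equation}\label{eq:D0}
D_0=\{re^{i\theta}:\ \theta\in\BT,\ 0\leq r<f(\theta)\},\qquad
\phi(X)=-\frac1{2\pi}\int_{D_0}\ln|X-Y|\,dY.
\end{equation}
In the rotating frame the velocity is $-\na^\perp(\phi+\frac a2|X|^2)$. A Lipschitz domain is therefore a V-state as soon as $\phi+\frac a2|X|^2$ is constant on its boundary. A corner at $(1,0)$ has to be a stagnation point, so the equation to be solved is
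\begin{equation}\label{eq:Vstate}
\phi(X)-\phi(1,0)=\frac a2\big(1-|X|^2\big)\ \text{ on }\pa D_0,\qquad\text{where } a:=-\pa_{X_1}\phi(1,0).
\end{equation}

The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Huang--Tong--Zheng \cite{HTZ}]\label{thm:main}
There are universal constants $\Lambda\geq1\geq\lambda>0$ and $C,c>0$ with the following property. For each integer $m\geq12$ there is a continuous, even, $\frac{2\pi}m$-periodic function $f:\BT\to(0,1]$, with $f(0)=1$ and $f<1$ on $(0,\frac{2\pi}m)$, such that:
\begin{enumerate}[(i)]
\item The pair $(D_0,\phi)$ given by \eqref{eq:D0} solves \eqref{eq:Vstate}.
\item On $[0,\frac{2\pi}m]$ we have
\[
\max\Big\{e^{-\frac4m},\,e^{-\frac\Lambda m(\pi^2-(m\theta-\pi)^2)}\Big\}\leq f(\theta)\leq e^{-\frac\lambda m(\pi^2-(m\theta-\pi)^2)}.
\]
\item $f$ is of class $C^1$ on $[0,\frac{2\pi}m]$ and analytic in the interior of this interval.
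\item $f'<0$ on $(0,\frac\pi m)$, $f'(\frac\pi m)=0$, and $\|f'\|_{L^\infty}\leq C$.
\item The one-sided derivatives of $f$ at $0$ and the one-sided limits of $f'$ satisfy $f'_\pm(0)=f'(0^\pm)=\mp1$, and
\[
\limsup_{\theta\to0}\left|\Big(1+\frac{\ln f(\theta)}{|\theta|}\Big)\ln|m\theta|\right|\leq C.
\]
\item The angular velocity satisfies $-\frac4m\leq a-\frac12\leq-\frac{c\lambda}m$. In particular $a>0$.
\end{enumerate}
Thus $D_0$ is an $m$-fold symmetric V-state whose boundary has a 90-degree corner at each $m$-th root of unity and is analytic elsewhere.
\end{thm}

\begin{rmk}
This is all of \cite[Theorem 1.1]{HTZ}, with the explicit values $m_0=12$ and $M=4$ given there. No result of \cite{HTZ} is used in the proof. Apart from textbook facts, we quote only two classical regularity theorems. They serve for the analyticity in (iii) and are stated at the end of Section \ref{sec:ends}. The further results of \cite{HTZ} on the surrounding flow are not discussed here.
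\end{rmk}

\subsection{Historical background}
Deem--Zabusky \cite{DZ} computed $m$-fold symmetric V-states near the disk, and their existence was proved by Burbea \cite{Burbea} and Hmidi--Mateu--Verdera \cite{HMV}. The computations of Wu--Overman--Zabusky \cite{WOZ} and the local analysis of Overman \cite{Overman} indicate that these families end in patches with right angles. Hassainia--Masmoudi--Wheeler \cite{HMW} continued the families globally and stated this limiting behavior as a conjecture. Wang--Zhang--Zhou \cite{WZZ} proved that the singular points of a Lipschitz V-state are right-angled corners. Such corners are related to the cross singularities of the unstable obstacle problem \cite{MW,ASW}, which Andersson--Weiss \cite{AW} constructed by a Schauder argument that pins the singular point.

The first existence proof for V-states with corners is that of Huang--Tong--Zheng \cite{HTZ}, and it is the work closest to ours. It develops the level-set iteration of Huang--Tong \cite{HT} for the Sadovskii vortex; see \cite{dPMW} for a later use of such an iteration. In \cite{HTZ}, a global radial monotonicity theorem is needed to define the iteration. Upper and lower barrier functions then confine it, a H\"older estimate gives its continuity, and Schauder's theorem is applied to a truncation of it. None of these steps is needed below.

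\subsection{Key ideas in the proof}
As in \cite{HTZ}, we write $f(\theta)=e^{-g(m\theta)/m}$ with $g$ monotone on $[0,\pi]$, and pass to logarithmic polar coordinates $(x,y)$. Equation \eqref{eq:Vstate} says that a certain function $U(x,y;g)$ vanishes on the graph of $g$.
\begin{enumerate}
\item We let $\bfR(g)(x)$ be the \emph{first} zero of $y\mapsto U(x,y;g)$. Other zeros do no harm. The elementary inequality $\pa_xU>0$ already makes $\bfR(g)$ monotone and $\bfR$ continuous in $L^1$.

\item The Fourier coefficient $B(g):=-\int_0^\pi g\cos x\,dx$ measures how far $g$ is from the constants, which correspond to disks. The main new estimate is
\[
B(\bfR(g))\geq c\,B(g)^{7/8}.
\]
It holds because $\pa_xU\geq cB(g)\sin x$, while $\pa_yU$ is small on $\{U\geq0\}$ when $g$ is nearly constant. Hence $\{B\geq\delta\}$ is invariant for a universal $\delta>0$. Testing against a first eigenfunction to exclude trivial fixed points is an old device in the theory of positive operators \cite{Kr}.

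\item The fixed point is at first only a monotone function. One inequality shows that $U$ changes sign transversally along its whole graph, and continuity follows.

\item The linear bounds at the corner, which \cite{HTZ} builds into the function class by barriers, are derived afterwards. Transversality and an expansion of $\na U$ give $g'\leq C$ wherever $g(x)\geq x$, and $g'\geq c$ wherever $g(x)\leq x\leq\frac\pi2$. This forces $cx\leq g\leq Cx$, and then $g'(0^+)=1$.
\end{enumerate}

Several computations are adapted from \cite{HTZ} and are proved again here. These are the formulas of Section \ref{sec:reform}, the kernel bounds in Proposition \ref{prop:upper} (cf.\ \cite[Proposition 3.1]{HTZ}), and Step 1 of Proposition \ref{prop:nondeg} (cf.\ \cite[Lemma 5.3]{HTZ}). The last of these is used in \cite{HTZ} on half of the boundary; we observe that it covers the other half too. The $r^2\ln r$ mechanism behind the right angle is known from \cite{Overman,MW,ASW} and \cite[Lemma 5.5]{HTZ}. Our version, Lemma \ref{lem:expansion}, assumes nothing about the shape of $g$ near the corner.

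\subsection{Organization of the paper}
Section \ref{sec:reform} introduces $U$. Section \ref{sec:estimates} contains the two estimates for $\bfR$, and Section \ref{sec:existence} produces the fixed point. Section \ref{sec:regularity} treats its regularity and ends with the proof of Theorem \ref{thm:main}. The sign of one explicit integral is checked in Appendix \ref{sec:app}.

Throughout, $m\geq12$. The letters $C$ and $c$ denote positive constants that may change from line to line and depend on neither $m$ nor $g$.

\section{Reformulation of the Problem}\label{sec:reform}

\subsection{The stream function on the cylinder}
We write $X=e^{iz/m}$ with $z=x+iy$, so that $x=m\theta$, $y=-m\ln|X|$, and the corner is at $z=0$. Put
\[
b:=\frac2m\leq\frac16,\qquad w(y):=\frac{1-e^{-by}}b,\qquad dw(\eta)=e^{-b\eta}\,d\eta,\qquad Q:=[0,\pi]\times[0,4].
\]
We shall often use that
\begin{equation}\label{eq:weight}
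\tfrac12<e^{-2/3}\leq e^{-by}\leq1\quad\text{and}\quad \tfrac y2\leq w(y)\leq y\qquad\text{for }0\leq y\leq4 .
\end{equation}
Let $\BM$ be the set of non-decreasing functions $g:[0,\pi]\to[0,4]$, each extended to an even function on $\BT$. For $g\in\BM$ let $\Omega:=\{(x,y)\in\BT\times\BR:0<y<g(x)\}$. With $\zeta=\xi+i\eta$, define
\begin{gather}
G(z):=-\frac1{2\pi}\ln|1-e^{iz}|=\frac y{4\pi}-\frac1{4\pi}\ln(2\cosh y-2\cos x),\label{eq:G}\\
\Psi(z):=\int_\Omega\big[G(z-\zeta)-G(-\zeta)\big]\,d\xi\,dw(\eta),\notag\\
\gamma:=\pa_y\Psi(0),\qquad U(z)=U(z;g):=\Psi(z)-\gamma w(y).\notag
\end{gather}
The function $U$ is even and $2\pi$-periodic in $x$. Its Laplacian is locally bounded, so $U\in C^{1,1/2}_{loc}$. By construction, $U(0)=0$ and $\na U(0)=0$.

\begin{lem}\label{lem:transform}
Let $g\in\BM$ and $f(\theta):=e^{-g(m\theta)/m}$. Let $\phi$ and $a$ be defined as in \eqref{eq:D0} and \eqref{eq:Vstate}. Then $a=\frac12-\frac\gamma m$, and for $X=e^{iz/m}$ with $y\geq0$,
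\begin{equation}\label{eq:transform}
\phi(X)-\phi(1,0)-\frac a2\big(1-|X|^2\big)=-m^{-2}U(z).
\end{equation}
\end{lem}

\begin{proof}
For $|X|\leq1$, the potential of the unit disk is $\frac14(1-|X|^2)=\frac b4w(y)$. Up to a null set, the complement of $D_0$ in the disk consists of $m$ rotated copies of the image of one period of $\Omega$ under $Y=e^{i\zeta/m}$. We have $dY=m^{-2}d\xi\,dw(\eta)$ and
\[
\prod_{j=1}^m\big|X-e^{2\pi ij/m}Y\big|=|X^m-Y^m|=e^{-\eta}\big|1-e^{i(z-\zeta)}\big|.
\]
Hence $\phi(X)-\phi(1,0)=\frac b4w(y)-m^{-2}\Psi(z)$. Since $\pa_{X_1}=-m\pa_y$ at the corner, both claims follow.
\end{proof}

\begin{lem}\label{lem:stability}
For $g_1,g_2\in\BM$ we have $\|U(\cdot\,;g_1)-U(\cdot\,;g_2)\|_{C^1(Q)}\leq C\|g_1-g_2\|_{L^1}^{1/2}$.
\end{lem}

\begin{proof}
For $|x|\leq\pi$ and $|y|\leq4$ we have $|\na G(z)|\leq C/|z|$. The integral of $1/|z|$ over a set $E$ is at most $C|E|^{1/2}$. Applied to the symmetric difference of the two sets $\Omega$, this bounds the difference of the gradients $\na\Psi$ on $Q$. The differences of $\gamma$ and of $\Psi$ then obey the same bound, because $\Psi(0)=0$.
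\end{proof}

\subsection{Decomposition into horizontal slices}
For $\eta>0$ let
\[
s=s(\eta):=\inf\{x\in[0,\pi]:g(x)>\eta\},\qquad \sigma(\eta):=1-s(\eta)/\pi,
\]
with $\inf\varnothing:=\pi$. Up to its end-points, the slice of $\Omega$ at height $\eta$ is the arc $(s,2\pi-s)$, of length $2\pi\sigma$. The function $\sigma$ is non-increasing and vanishes for $\eta\geq4$. By Fubini's theorem,
\begin{equation}\label{eq:B}
B(g):=-\int_0^\pi g(x)\cos x\,dx=\int_0^4\sin s(\eta)\,d\eta\leq\pi\int_0^4\sigma(\eta)\,d\eta .
\end{equation}
We write $\Psi=\int_0^\infty\psi_\eta\,dw(\eta)$, and introduce the Poisson integral $p_\eta$ of the slice:
\[
\psi_\eta(z):=\int_s^{2\pi-s}\big[G(z-\zeta)-G(-\zeta)\big]\,d\xi,\qquad
p_\eta(x,t):=\frac1{2\pi}\int_s^{2\pi-s}\frac{\sinh t\,d\xi}{\cosh t-\cos(x-\xi)}\quad(t>0).
\]
Then $0\leq p_\eta\leq1$. The function $\psi_\eta$ is continuous, even in $x$, harmonic for $y\neq\eta$, and zero at the origin. Differentiating \eqref{eq:G} gives, for $y\neq\eta$,
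\begin{align}
\pa_x\psi_\eta&=\frac1{4\pi}\ln\frac{\cosh(y-\eta)-\cos(x+s)}{\cosh(y-\eta)-\cos(x-s)},\label{eq:psix}\\
2\pa_y\psi_\eta&=\sigma(\eta)+\sgn(\eta-y)\,p_\eta(x,|\eta-y|).\label{eq:psiy}
\end{align}
In particular $|\pa_y\psi_\eta|\leq1$.

\begin{lem}\label{lem:basic}
Let $g\in\BM$. For $(x,y)\in Q$ with $y\neq\eta$,
\begin{equation}\label{eq:psixbound}
c\sin x\sin s\leq\pa_x\psi_\eta\leq\ln\Big(1+\frac{2x}{|y-\eta|}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:Ux}
\pa_xU\geq cB(g)\sin x\ \text{ on }Q,\qquad cB(g)\leq\gamma\leq4 .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\eta<4$. Put $t:=|y-\eta|\leq4$. The numerator in \eqref{eq:psix} is at most $\cosh4+1$ and exceeds the denominator by $2\sin x\sin s$. So the lower bound follows from $\ln q\geq1-1/q$. The square root of the same quotient is
\[
\frac{|e^t-e^{i(s+x)}|}{|e^t-e^{i(s-x)}|}\leq1+\frac{2x}{e^t-1},
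\]
which gives the upper bound. To obtain \eqref{eq:Ux}, integrate \eqref{eq:psixbound} and \eqref{eq:psiy} against $dw(\eta)$, and use \eqref{eq:weight} and \eqref{eq:B}.
\end{proof}

\begin{lem}\label{lem:p}
Let $x\in[0,\pi]$ and $t>0$.
\begin{enumerate}[(a)]
\item $p_\eta(x,t)$ is non-increasing in $\eta$.
\item $p_\eta(0,t')\leq p_\eta(x,t)$ for $0<t'\leq t$.
\item Suppose $s(\eta)\leq x$. Then $p_\eta(x,t)\geq\frac12$ if $x\leq\frac\pi2$, and $p_\eta(x,t)\geq\sigma(\eta)$ if $x\geq\frac\pi2$.
\end{enumerate}
\end{lem}

\begin{proof}
The slices shrink as $\eta$ grows, which gives (a). With $N:=\pi(\cosh t-\cos(x-s))(\cosh t-\cos(x+s))>0$, differentiation yields
\[
N\,\pa_xp_\eta=\sinh t\,\sin x\,\sin s,\qquad N\,\pa_tp_\eta=(\cosh t\cos x-\cos s)\sin s .
\]
Thus $\pa_xp_\eta\geq0$ and $\pa_tp_\eta(0,t)\geq0$, and (b) follows. If $s\leq x\leq\frac\pi2$, the slice contains the arc $(x,x+\pi)$, which carries half of the Poisson kernel. If $s\leq x$ and $x\geq\frac\pi2$, then $\cosh t\cos x\leq\cos x\leq\cos s$. So $p_\eta(x,t)$ is non-increasing in $t$, and it tends to $\sigma(\eta)$ as $t\to\infty$.
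\end{proof}

\section{Estimates for $U$ and $\bfR(g)$}\label{sec:estimates}

\subsection{An upper bound}
We first show that $U$ is negative on the top side of $Q$.

\begin{prop}\label{prop:upper}
If $g\in\BM$ and $B(g)>0$, then $U(x,4)<0$ for all $x$.
\end{prop}

\begin{proof}
Let $\ell(t):=-\ln(1-e^{-t})$. For $0<\eta<4$, \eqref{eq:G} gives
\[
2\pi G(x+4i-\zeta)\leq\ell(4-\eta),\qquad-2\pi G(-\zeta)\leq\ln(1+e^\eta),\qquad2\pi(\pa_yG)(-\zeta)\geq\frac1{1+e^{-\eta}}.
\]
Therefore
\begin{equation}\label{eq:H}
U(x,4)\leq\int_0^4\sigma H\,dw,\qquad H(\eta):=\ell(4-\eta)+\ln(1+e^\eta)-\frac{w(4)}{1+e^{-\eta}} .
\end{equation}
The function $H$ is a sum of three convex functions on $[0,4)$. It tends to $+\infty$ at $4$, and $H(0)\leq\ell(4)+\ln2-1<0$. So it changes sign exactly once, at some $\eta_1$. As $\sigma$ is non-increasing,
\[
\int_0^4\sigma H\,dw\leq\sigma(\eta_1)\int_0^4H\,dw .
\]
The last integral is negative by Lemma \ref{lem:number}. This proves the claim if $\sigma(\eta_1)>0$. If $\sigma(\eta_1)=0$, then $\sigma H\leq0$ everywhere, and the inequality is strict for small $\eta$ because $B(g)>0$.
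\end{proof}

\subsection{The mapping $\bfR$ and a lower bound}
Let $g\in\BM$ with $B(g)>0$. By \eqref{eq:Ux}, $U$ is strictly increasing in $x$ on $Q$. In particular $U(x,0)>U(0,0)=0$ for $x\in(0,\pi]$. In view of Proposition \ref{prop:upper}, we may define
\[
\bfR(g)(x):=\min\{y\in[0,4]:U(x,y;g)=0\},\qquad x\in[0,\pi].
\]
Then $\bfR(g)(0)=0$ and $0<\bfR(g)<4$ on $(0,\pi]$. Also $U(x,y)>0$ for $0\leq y<\bfR(g)(x)$. Finally,
\begin{equation}\label{eq:negative}
U\big(x,\bfR(g)(x')\big)<U\big(x',\bfR(g)(x')\big)=0\qquad\text{for }0\leq x<x'\leq\pi .
\end{equation}
Hence $\bfR(g)$ is strictly increasing, and $\bfR(g)\in\BM$.

The next estimate says that $\bfR$ pushes nearly constant profiles away from the constants.

\begin{prop}\label{prop:lower}
There is a universal $c_0>0$ such that $B(\bfR(g))\geq c_0B(g)^{7/8}$ for all $g\in\BM$ with $B(g)>0$.
\end{prop}

\begin{proof}
Write $B:=B(g)\leq4$, $\tilde g:=\bfR(g)$ and $h:=g(\frac\pi2)$. By monotonicity, $B=\int_0^\pi|g-h|\,|\cos x|\,dx$. Treating the sets $\{|\cos x|<B^{1/2}\}$ and $\{|\cos x|\geq B^{1/2}\}$ separately, we get $\|g-h\|_{L^1}\leq CB^{1/2}$. Let $U_0:=U(\cdot\,;h)$ belong to the constant profile $h$. Lemma \ref{lem:stability} gives
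\begin{equation}\label{eq:close}
\|U-U_0\|_{C^1(Q)}\leq CB^{1/4}.
\end{equation}
By \eqref{eq:psix} and \eqref{eq:psiy}, $U_0$ depends only on $y$, and
\[
U_0'(y)=\max\{w(h)-w(y),0\}-w(h)e^{-by}=-w(\min\{y,h\})\,e^{-b\max\{y,h\}} .
\]
Thus $U_0(0)=U_0'(0)=0$, $U_0'\leq0$ and $|U_0''|\leq1$. It follows that
\[
U_0'(y)^2=2\int_0^yU_0'U_0''\leq-2U_0(y).
\]
At a point of $Q$ where $U\geq0$, we have $-U_0\leq CB^{1/4}$ by \eqref{eq:close}, and so $|U_0'|\leq CB^{1/8}$. Using \eqref{eq:close} again,
\begin{equation}\label{eq:slow}
|\pa_yU|\leq CB^{1/8}\qquad\text{on }Q\cap\{U\geq0\}.
\end{equation}

Now let $0<x<\frac\pi2$. We estimate $U(\pi-x,\tilde g(x))$ in two ways. We first integrate \eqref{eq:Ux} horizontally from the zero $(x,\tilde g(x))$. We then integrate \eqref{eq:slow} vertically from the zero $(\pi-x,\tilde g(\pi-x))$, noting that $U\geq0$ below it. The result is
\[
cB\cos x\leq U\big(\pi-x,\tilde g(x)\big)\leq CB^{1/8}\big(\tilde g(\pi-x)-\tilde g(x)\big).
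\]
Since $B(\tilde g)=\int_0^{\pi/2}(\tilde g(\pi-x)-\tilde g(x))\cos x\,dx$, the claim follows.
\end{proof}

\section{Existence of the Fixed Point}\label{sec:existence}

Fix the universal constant $\delta:=\min\{1,c_0^8\}$, and let
\[
\BW:=\{g\in\BM:B(g)\geq\delta\}.
\]

\begin{prop}\label{prop:fixed}
There is $g\in\BW$ such that $\bfR(g)(x)=g(x)$ for every $x\in[0,\pi]$.
\end{prop}

\begin{proof}
Changing $g$ on a null set affects neither $B(g)$ nor $U$. So we may regard $\BW$ as a subset of $L^1(0,\pi)$. It is convex, it contains $g(x)=x$, and it is compact by Helly's selection theorem. Since $c_0\delta^{7/8}\geq\delta$, Proposition \ref{prop:lower} gives $\bfR(\BW)\subset\BW$.

To prove continuity, let $g_n\to g$ in $\BW$ and put $\tilde g:=\bfR(g)$. By Lemma \ref{lem:stability}, $U_n:=U(\cdot\,;g_n)$ converges to $U$ uniformly on $Q$. Fix $x\in(0,\pi)$. If $0\leq y<\tilde g(x)$, then $U>0$ on $\{x\}\times[0,y]$, so $\bfR(g_n)(x)>y$ for large $n$. If $x<x'\leq\pi$, then \eqref{eq:negative} gives $U_n(x,\tilde g(x'))<0$ for large $n$, so $\bfR(g_n)(x)<\tilde g(x')$. Hence $\bfR(g_n)(x)\to\tilde g(x)$ whenever $\tilde g$ is continuous at $x$. By dominated convergence, $\bfR(g_n)\to\tilde g$ in $L^1$.

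Schauder's theorem now provides $g_*\in\BW$ with $\bfR(g_*)=g_*$ almost everywhere. Then $g:=\bfR(g_*)$ satisfies $\bfR(g)=g$ everywhere.
\end{proof}

\section{Regularity of the Fixed Point}\label{sec:regularity}

\subsection{A non-degeneracy estimate}
To exclude jumps of the fixed point, we need information on $\pa_yU$, but only on $\overline\Omega$.

\begin{prop}\label{prop:nondeg}
For every $g\in\BW$ we have $\pa_y(U/w)\leq-c$ on $\overline\Omega\cap\{y>0\}$.
\end{prop}

\begin{proof}
By evenness and continuity, it is enough to consider $x\in[0,\pi]$ and $0<y<g(x)$. Put
\begin{equation}\label{eq:kbeta}
k:=\frac{w'(y)}{w(y)}=\frac b{e^{by}-1}\geq\frac1{2y},\qquad
\beta:=1-ky=\frac kb\big(e^{by}-1-by\big)\geq\frac{bky^2}2 .
\end{equation}
Since $\pa_y(U/w)=(\pa_y\Psi-k\Psi)/w$ and $w\leq y$, it suffices to show that
\begin{equation}\label{eq:goal}
T:=2(\pa_y\Psi-k\Psi)(x,y)\leq-cky^2 .
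\end{equation}

\emph{Step 1: reduction to the slices below $y$.}
Let $S:=\int_0^\infty\sigma\,dw$ and $L(\eta):=p_\eta(x,|\eta-y|)$. By \eqref{eq:psiy},
\begin{equation}\label{eq:Psiy}
2\pa_y\Psi(x,y)=S+\int_y^\infty L\,dw-\int_0^yL\,dw .
\end{equation}
Integrating \eqref{eq:psiy} vertically gives
\[
2\psi_\eta(x,y)=2\psi_\eta(x,0)+y\sigma(\eta)+\int_{|\eta-y|}^\eta p_\eta(x,t)\,dt .
\]
By \eqref{eq:psixbound}, $\psi_\eta$ is non-decreasing in $x\in[0,\pi]$. For $\eta>\frac y2$ we use $\psi_\eta(x,0)\geq0$ in the last formula. For $\eta<\frac y2$ we use the same formula at $x=0$ and Lemma \ref{lem:p}(b):
\[
2\psi_\eta(x,y)\geq2\psi_\eta(0,y)=y\sigma(\eta)-\int_\eta^{y-\eta}p_\eta(0,t)\,dt\geq y\sigma(\eta)-(y-2\eta)L(\eta).
\]
Together these give
\begin{equation}\label{eq:Psilower}
2\Psi(x,y)\geq yS-\int_0^{y/2}(y-2\eta)L\,dw+I,
\end{equation}
where
\[
I:=\int_{y/2}^\infty\int_{|\eta-y|}^\eta p_\eta(x,t)\,dt\,dw(\eta)=\int_0^\infty\int_{\max\{t,y-t\}}^{y+t}p_\eta(x,t)\,dw(\eta)\,dt .
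\]
In the last inner integral, $p_\eta(x,t)\geq L(y+t)$ by Lemma \ref{lem:p}(a). Hence
\[
kI\geq\int_0^\infty L(y+t)\,e^{-b(y+t)}\,\frac{e^{b\min\{y,2t\}}-1}{e^{by}-1}\,dt .
\]
The fraction equals $1$ for $t\geq\frac y2$. For $t<\frac y2$ we have $L(y+t)\leq L(y-t)$, again by Lemma \ref{lem:p}(a). With the substitution $\eta=y-t$, we obtain
\begin{equation}\label{eq:reflect}
\begin{split}
\int_y^\infty L\,dw-kI&\leq\int_0^{y/2}L(y-t)\,e^{-b(y+t)}\,\frac{e^{by}-e^{2bt}}{e^{by}-1}\,dt\\
&=\frac kb\int_{y/2}^y\big(e^{b(2\eta-y)}-1\big)L\,dw .
\end{split}
\end{equation}
Combining \eqref{eq:Psiy}, \eqref{eq:Psilower} and \eqref{eq:reflect} yields
\begin{equation}\label{eq:master}
T\leq\beta S-\int_0^y\alpha L\,dw,\qquad
\alpha(\eta):=\begin{cases}
1-k(y-2\eta),&0\leq\eta\leq\frac y2,\\
1-\frac kb\big(e^{b(2\eta-y)}-1\big),&\frac y2\leq\eta\leq y,\\
0,&\eta\geq y.
\end{cases}
\end{equation}
The weight $\alpha$ increases from $\beta$ to $1$ on $[0,\frac y2]$ and decreases to $0$ on $[\frac y2,y]$. Since $(b+k)w(y)=1$, its integral is
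\begin{equation}\label{eq:mass}
\int_0^\infty\alpha\,dw=w(y)-\frac kb\big(y-2w(\tfrac y2)\big)-\frac kb\big(2w(\tfrac y2)-w(y)\big)=\frac\beta b=\int_0^\infty\beta\,dw .
\end{equation}

\emph{Step 2: the sign.}
For $\eta<y$ we have $s(\eta)\leq x$, so Lemma \ref{lem:p}(c) applies to $L(\eta)$.

If $x\leq\frac\pi2$, then $L\geq\frac12$ on $(0,y)$. Also $S\leq w(4)=(1-e^{-4b})/b$. By \eqref{eq:master} and \eqref{eq:mass},
\[
T\leq-\frac\beta b\Big(e^{-4b}-\frac12\Big),
\]
and \eqref{eq:goal} follows from \eqref{eq:weight} and \eqref{eq:kbeta}.

If $x\geq\frac\pi2$, then $L\geq\sigma$ on $(0,y)$. The function $\alpha-\beta$ changes sign once, from positive to negative. Let $\sigma_*$ be the value of $\sigma$ at that point, so that $(\alpha-\beta)(\sigma-\sigma_*)\geq0$ on $(0,\infty)$. We apply \eqref{eq:master} and \eqref{eq:mass}, and then keep only the ranges $\eta<\frac y2$ and $\eta>4$:
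\begin{align*}
-T&\geq\int_0^\infty(\alpha-\beta)(\sigma-\sigma_*)\,dw\\
&\geq2k\int_0^{y/2}\eta(\sigma-\sigma_*)\,dw+\frac\beta be^{-4b}\sigma_*\geq2k\int_0^{y/2}\eta\sigma\,dw .
\end{align*}
The last step holds because $2k\int_0^{y/2}\eta\,dw\leq\frac14ky^2\leq\frac\beta be^{-4b}$. Finally, let $\eta_0:=\frac\delta{5\pi}$. By \eqref{eq:B} we have $5\eta_0\leq\int_0^4\sigma\,d\eta\leq\eta_0+4\sigma(\eta_0)$. Thus $\sigma\geq\eta_0$ on $(0,\eta_0]$, and in particular on $(0,\frac14\eta_0y)$. So $\int_0^{y/2}\eta\sigma\,dw\geq cy^2$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Interior regularity}

\begin{prop}\label{prop:interior}
Let $g$ be the fixed point from Proposition \ref{prop:fixed}. Then $g\in C(\BT)\cap C^{1,1/2}_{loc}((0,2\pi))$, $g(0)=0$, $g'>0$ on $(0,\pi)$, and $g'(\pi)=0$. Moreover,
\begin{equation}\label{eq:Uy}
-\pa_yU(x,g(x))\geq c\,g(x)>0\qquad\text{for }0<x<2\pi .
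\end{equation}
\end{prop}

\begin{proof}
For $x\in[0,\pi]$ let $y_-\leq y_+$ be the one-sided limits of $g$ at $x$. We set $y_-:=g(0)=0$ if $x=0$, and $y_+:=g(\pi)$ if $x=\pi$. The segment $\{x\}\times(0,y_+]$ lies in $\overline\Omega$, so $U/w$ is strictly decreasing along it. On the other hand, $U(x,y_\pm)=0$ by continuity, so $U/w$ vanishes at both $y_-$ and $y_+$. Here $y_->0$ if $x>0$, while at the origin we use the limit $\lim_{y\to0}U(0,y)/w(y)=\pa_yU(0)=0$. Hence $y_-=y_+$, and $g$ is continuous.

On the graph of $g$ we have $\pa_yU=w\,\pa_y(U/w)$, which gives \eqref{eq:Uy}. By the implicit function theorem, $g\in C^{1,1/2}_{loc}((0,2\pi))$ and $g'=-\pa_xU/\pa_yU$. The remaining claims follow from \eqref{eq:Ux} and the symmetry about $x=\pi$.
\end{proof}

\subsection{Behavior near the corner}\label{sec:ends}
The following expansion holds for every monotone profile.

\begin{lem}\label{lem:expansion}
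For $g\in\BM$ and $r>0$ let
\[
A(r):=\frac1{2\pi}\int_{2r}^\infty\frac{\sin s(\eta)}{\cosh\eta-\cos s(\eta)}\,dw(\eta)\geq0 .
\]
Then for all $z\in Q$ with $|z|\leq r$,
\begin{equation}\label{eq:expansion}
\big|\na U(z)-A(r)\,(x,-y)\big|\leq Cr,\qquad\big|U(z)-\tfrac12A(r)(x^2-y^2)\big|\leq Cr^2 .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\na U(z)=\int_0^\infty\big[\na\psi_\eta(z)-\na\psi_\eta(0)\big]\,dw(\eta)+\big(0,\gamma(1-e^{-by})\big),
\]
and the last term is $O(r)$. By \eqref{eq:psixbound} and $|\pa_y\psi_\eta|\leq1$, the slices with $\eta<2r$ contribute at most
\[
\int_0^{2r}\Big[2+\ln\Big(1+\frac{2r}{|y-\eta|}\Big)\Big]\,d\eta\leq Cr .
\]
Now let $\eta>2r$. In the half-plane $\{y<\eta\}$, the function $\pa_y\psi_\eta$ is harmonic and bounded by $1$, and $\pa_x^3\psi_\eta=-\pa_x\pa_y^2\psi_\eta$. So all third derivatives of $\psi_\eta$ are $O(\eta^{-2})$ for $|z|\leq\frac\eta2$. Since $\psi_\eta$ is harmonic there and even in $x$, Taylor's formula gives
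\[
\na\psi_\eta(z)-\na\psi_\eta(0)=\pa_x^2\psi_\eta(0)\,(x,-y)+O(r^2\eta^{-2}).
\]
By \eqref{eq:psix}, $2\pi\,\pa_x^2\psi_\eta(0)=\sin s/(\cosh\eta-\cos s)$. Integration over $\eta>2r$ proves the first estimate. The second follows by integrating the first along the segment from $0$ to $z$.
\end{proof}

\begin{prop}\label{prop:corner}
The fixed point $g$ satisfies $cx\leq g(x)\leq Cx$ and $g'(x)\leq C$ on $(0,\pi]$. Furthermore, $g'(x)\to1$ as $x\to0^+$, and
\begin{equation}\label{eq:rate}
\Big|\frac{g(x)}x-1\Big|\leq\frac C{|\ln x|}\qquad\text{for }0<x\leq c .
\end{equation}
\end{prop}

\begin{proof}
Let $x\in(0,\pi]$, $y:=g(x)$, $r:=|(x,y)|$ and $A:=A(r)$. By \eqref{eq:Ux}, \eqref{eq:Uy} and \eqref{eq:expansion}, at the point $(x,y)$ we have
\[
|\na U|\leq C(1+A)r,\qquad\pa_xU\geq\max\{c\sin x,\,Ax-Cr\},\qquad-\pa_yU\geq\max\{cy,\,Ay-Cr\}.
\]
Note that $\max\{c,A-C\}\geq c'(1+A)$ for all $A\geq0$, where $c'>0$ depends only on $c$ and $C$. Since $g'=-\pa_xU/\pa_yU$, we obtain for each $\kappa>0$
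\begin{equation}\label{eq:dichotomy}
g'(x)\leq C_\kappa\ \text{ if }g(x)\geq\kappa x,\qquad\qquad g'(x)\geq c\ \text{ if }g(x)\leq x\leq\tfrac\pi2 ,
\end{equation}
where $C_\kappa$ depends only on $\kappa$.

Given $x\leq\frac\pi2$, let $x_0$ be the largest point of $[0,x]$ with $g(x_0)=x_0$. On $(x_0,x)$ the graph stays on one side of the diagonal. If $g(x)>x$, then \eqref{eq:dichotomy} with $\kappa=1$ gives $g(x)\leq x_0+C(x-x_0)$. If $g(x)<x$, it gives $g(x)\geq x_0+c(x-x_0)$. Hence $cx\leq g(x)\leq Cx$ on $[0,\frac\pi2]$. This extends to $[0,\pi]$, because $g$ is monotone and bounded by $4$. We may now apply \eqref{eq:dichotomy} with a universal $\kappa$ at every point, and so $g'\leq C$.

The linear bounds imply $c\eta\leq s(\eta)\leq C\eta$ for $\eta\leq c$. The integrand defining $A$ is then at least $c/\eta$ for $\eta\leq c$. As $r\leq Cx$, it follows that $A\geq c|\ln x|$ for $x\leq c$. Since $U(x,y)=0$, the second estimate in \eqref{eq:expansion} gives $A|x^2-y^2|\leq Cx^2$, and \eqref{eq:rate} follows. The first estimate then gives
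\[
g'(x)=\frac{Ax+O(x)}{Ay+O(x)}\to1\qquad\text{as }x\to0^+.\qedhere
\]
\end{proof}

For analyticity we use the following two classical results. The second is applied to V-states in the same way in \cite{HMW,HTZ}.
\begin{itemize}
\item \emph{Plemelj--Privalov} \cite[Chapter 2]{Mus}. Let $\Gamma$ be a piecewise $C^1$ Jordan curve. Let $\rho$ be bounded and measurable on $\Gamma$, and H\"older continuous on an open $C^1$ subarc. Then $X\mapsto\int_\Gamma\rho(Y)(Y-X)^{-1}dY$ extends continuously to that subarc from each side.
\item \emph{Kinderlehrer--Nirenberg--Spruck} \cite[Theorem $3.1'$]{KNS}, in a special case. Let a $C^2$ arc $\Gamma$ divide a planar domain into two parts. Let $v$ be $C^1$ in the domain, and in each part let $v$ be $C^2$ up to $\Gamma$ with constant Laplacian. If $v=0$ and $\na v\neq0$ on $\Gamma$, then $\Gamma$ is analytic.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
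Let $g$ be the fixed point, and put $f(\theta):=e^{-g(m\theta)/m}$. By Proposition \ref{prop:interior}, $f$ is continuous, even and $\frac{2\pi}m$-periodic, with $f(0)=1$ and $f<1$ on $(0,\frac{2\pi}m)$. The boundary $\pa D_0$ is the image of the graph of $g$, on which $U=0$. So (i) follows from Lemma \ref{lem:transform}.

For $x=m\theta\in[0,\pi]$, the quantity $\pi^2-(x-\pi)^2$ lies between $\pi x$ and $2\pi x$. Thus (ii) follows from $cx\leq g\leq\min\{Cx,4\}$ and the symmetry about $x=\pi$. By \eqref{eq:Ux} we have $c\delta\leq\gamma\leq4$, and $a=\frac12-\frac\gamma m$ gives (vi). Since $f'(\theta)=-g'(m\theta)f(\theta)$, Propositions \ref{prop:interior} and \ref{prop:corner} give (iv), (v) and the $C^1$-regularity in (iii).

It remains to prove analyticity near a point $X_0\in\pa D_0$ that is not a corner. Let $v$ be the left-hand side of \eqref{eq:transform}. Near $X_0$, the boundary is a $C^{1,1/2}$ arc on which $v=0$ and, by \eqref{eq:Uy}, $\na v\neq0$. The Laplacian of $v$ is constant on each side of the arc. With $\pa_X:=\frac12(\pa_{X_1}-i\pa_{X_2})$, Green's formula gives
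\[
\pa_X^2\phi(X)=\frac1{8\pi i}\oint_{\pa D_0}\frac{d\bar Y}{Y-X},\qquad X\notin\pa D_0 .
\]
The density $d\bar Y/dY$ is H\"older continuous near $X_0$. By the Plemelj--Privalov theorem, $\pa_X^2\phi$ extends continuously to the arc from each side. The Hessian of $\phi$ is determined by $\pa_X^2\phi$ and $\Delta\phi$, so $v$ is $C^2$ up to the arc from each side. The unit normal $\na v/|\na v|$ is then $C^1$ along the arc, so the arc is $C^2$. By the theorem of Kinderlehrer--Nirenberg--Spruck, it is analytic. Since it is transversal to the rays from the origin, $f$ is analytic in $(0,\frac{2\pi}m)$.
\end{proof}

\appendix

\section{A Calculus Lemma}\label{sec:app}

The hypothesis $m\geq12$ enters the paper only through \eqref{eq:weight} and the following lemma.

\begin{lem}\label{lem:number}
For $0<b\leq\frac16$, the function $H$ in \eqref{eq:H} satisfies $\int_0^4H\,dw<0$.
\end{lem}

\begin{proof}
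Integration by parts gives
\[
\int_0^4\ln(1+e^\eta)\,dw(\eta)=w(4)\ln2+\int_0^4\frac{w(4)-w(\eta)}{1+e^{-\eta}}\,d\eta .
\]
We also have $w(4)-w(\eta)-w(4)e^{-b\eta}=-e^{-4b}w(\eta)$. Therefore
\[
E:=e^{4b}\int_0^4H\,dw=\int_0^4\Big[e^{bt}\big(\ln2+\ell(t)\big)-\frac{w(t)}{1+e^{-t}}\Big]\,dt .
\]
The integrand increases with $b$, so we may take $b=\frac16$. Then
\[
E=6(e^{2/3}-1)\ln2-(36e^{-2/3}-12)+\int_0^4j(t)\,dt,\qquad j(t):=e^{t/6}\ell(t)+\frac{w(t)}{1+e^t}.
\]
Since $1.9<e^{2/3}<1.948$ and $\ln2<0.694$, the first term is less than $3.95$, and $36e^{-2/3}-12>6.48$.

Next we use $\ell(t)=\sum_{n\geq1}e^{-nt}/n$. For $n\geq3$, the bound $n(n-\frac16)\geq(n-\frac35)(n+\frac25)$ leads to a telescoping sum, so
\[
\int_0^\infty e^{t/6}\ell(t)\,dt=\sum_{n\geq1}\frac1{n(n-\frac16)}\leq\frac65+\frac3{11}+\frac5{12}<1.89 .
\]
From $(1+e^t)^{-1}\leq\sum_{n=1}^5(-1)^{n-1}e^{-nt}$ we get
\[
\int_0^\infty\frac{w(t)}{1+e^t}\,dt\leq\sum_{n=1}^5\frac{(-1)^{n-1}}{n(n+\frac16)}=\frac67-\frac3{13}+\frac2{19}-\frac3{50}+\frac6{155}<0.72 .
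\]
For $t\geq4$ we have $e^{t/6}\ell(t)>1.9e^{-t}$, $w(t)>2.8$ and $(1+e^t)^{-1}>0.97e^{-t}$. Hence $\int_4^\infty j\,dt>4.6e^{-4}>0.08$, because $e^4<55$. Altogether,
\[
E<3.95-6.48+1.89+0.72-0.08=0.\qedhere
\]
\end{proof}

\end{document}
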